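\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
\newcommand{\MUP}{\mathrm{MUP}}
\newcommand{\CAlg}{\mathrm{CAlg}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\XX}{\mathbf{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\OO}{\mathfrak{O}}
\newcommand{\Otop}{\mathscr{O}^{\mathrm{top}}_n}
\newcommand{\m}{\mathfrak{m}}
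\newcommand{\x}{\mathfrak{X}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{informal}{Lurie's theorem}
\theoremstyle{definition}
\newtheorem{mydef}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}
\title{A short proof of Lurie's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lurie's theorem places a sheaf of even periodic $\E_\infty$-rings on the formal Deligne--Mumford stacks which are formally \'etale over the moduli stack of one-dimensional $p$-divisible groups. The existing proof reduces to Lurie's computation of the orientation classifiers of spectral deformation rings, which rests on his theory of Lubin--Tate spectra. We give a direct proof. After tensoring with complex bordism, evenness becomes the statement that a spectral scheme of isomorphisms of formal groups is classical, and this is checked with the cotangent complex on an Igusa cover. No chromatic localisation is used, and three hypotheses of the theorem turn out to be unnecessary.
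\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The Landweber exact functor theorem attaches a homotopy commutative ring spectrum to each flat map from an affine scheme to the moduli stack of formal groups. Goerss, Hopkins, and Miller refined these spectra to $\E_\infty$-rings for Lubin--Tate deformations and for elliptic curves; see \cite{GH,Bourbaki}. Lurie found a common explanation for the two cases, first recorded in \cite[Th.8.1.4]{BL}. Here is an informal version; the precise one is Theorem~\ref{main}.

\begin{informal}
There is an \'etale sheaf of $\E_\infty$-rings on the formal Deligne--Mumford stacks which are formally \'etale over the moduli stack of $p$-divisible groups of height $n$ and dimension one. Its value on a $p$-divisible group $\G_0$ over $\Spf B_0$ is even, complex periodic, and Landweber exact, with coefficient ring $B_0$ and formal group $\G_0^\circ$.
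\end{informal}

Davies \cite{Davies} gave a complete proof, building on Lurie's \cite{EC2,SAG}. The construction, which is due to Lurie, has two steps. One deforms $(B_0,\G_0)$ to a $p$-divisible group $\G$ over a connective $\E_\infty$-ring $B$, and then forms the universal $B$-algebra $\OO$ over which $\G^\circ$ is identified with the Quillen formal group. The hard part is to compute $\pi_\ast\OO$. In \cite{Davies} the first step uses the representability theorem \cite[Th.18.2.3.1]{SAG}, and the computation is reduced to \cite[Th.6.4.6]{EC2}. The latter is a main result of \cite[\S6]{EC2}, and depends on the construction and $K(n)$-local analysis of Lubin--Tate spectra in \cite[\S5]{EC2}. Earlier accounts also treat the Lubin--Tate case as an essential input; see \cite[\S11]{Lawson} and the discussion of \cite[Th.4.7]{Bourbaki}.

We keep the construction and replace the proof. The computation comes down to three observations, all understood after completion.

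\begin{enumerate}
\item The ring $\OO\otimes\MUP$ classifies isomorphisms between two formal groups, so it has a connective model. Modulo the Bott class, this model classifies isomorphisms between $\G^\circ$ and the universal formal group law over the Lazard ring. It is enough to show that this last $\E_\infty$-ring is discrete.
\item On the locus of height $h$, it has a faithfully flat cover $F'$ which classifies isomorphisms between $\G$ and a fixed split $p$-divisible group. This cover is a fibre of the map classifying $\G$, so its cotangent complex vanishes. Hence that of $\pi_0F'$ is $2$-connective.
\item The ring $\pi_0F'$ is a filtered colimit of complete intersections, so its algebraic cotangent complex has no homotopy above degree $1$. It therefore vanishes, and $F'$ is discrete.
\end{enumerate}

We also construct $B$ by hand, as a limit of square-zero extensions. As a result we use no representability theorem for stacks, no theory of spectral deformation rings, and nothing from \cite[\S\S5--7]{EC2}. From \cite{EC2} we take only foundational properties of formal groups, $p$-divisible groups, and orientations, which are listed in the conventions below. No statement of \cite{Davies} enters the proof.

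Several ingredients have been seen before. Killing a cotangent complex by successive square-zero extensions is the method behind Lurie's representability theorems \cite[\S18]{SAG}. Gregoric \cite{Gregoric} studies oriented formal groups through their flat cover by $\Spec\MUP$. Our induction on heights is the one in Landweber's theorem, and such an induction also occurs in \cite[\S6]{EC2}. The Landweber exactness of $\G_0^\circ$ is due to Behrens--Lawson \cite[Cor.8.1.7]{BL}. The cover $F'$ is built like the splitting algebras of Stapleton \cite{Stapleton}. It is a spectral version of the Igusa varieties of Caraiani--Scholze \cite[\S4.3]{CS}, and their perfectness is the model for the third observation. A related perfect cover appears in recent work of Barthel et al.\ \cite{BMRSSWZ}, who extend Lurie's construction to certain non-Noetherian rings. What is new here, as far as we know, is the deduction of evenness from these three observations.

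\subsection*{Outline}
We state the theorem in \S\ref{sec:statement} and collect the classical consequences of formal \'etaleness in \S\ref{sec:classical}. The spectral deformation $B$ is constructed in \S\ref{sec:deformation}. The discreteness statement, which is the centre of the argument, is proved in \S\ref{sec:isom}. In \S\ref{sec:proof} we compute the orientation classifier and finish the proof.

\section*{Conventions}
\addcontentsline{toc}{section}{Conventions}

Fix a prime $p$ and an integer $n\geq1$. Ordinary commutative rings are regarded as discrete $\E_\infty$-rings. Tensor products are derived, and are taken over $\Sph$ when unadorned. A module is \emph{$m$-connective} if $\pi_i$ vanishes for $i<m$. The results we quote are the following, together with some textbook commutative algebra cited where it is used.

\subsection*{Completions}
Let $B$ be a connective $\E_\infty$-ring and $J\subseteq\pi_0B$ a finitely generated ideal. For a $B$-module $M$, write $M^\wedge$ for its $J$-completion and put $M/J=M\otimes_B(\pi_0B/J)$. See \cite[\S7.3]{SAG}.

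\begin{enumerate}[label=(C\arabic*)]
\item\label{C1} A module is complete if and only if its homotopy groups are (derived) complete. Completion is an exact left adjoint, preserves connectivity, and does not change $M/J$. For a flat module over a discrete Noetherian ring it is the classical completion.
\item\label{C2} If $M$ is bounded below, then $M^\wedge$ is $m$-connective if and only if $M/J$ is. This is the derived Nakayama lemma \cite[0G1U]{Stacks}, applied to the lowest homotopy group of $M^\wedge$.
\end{enumerate}

We call a bounded below module $M$ \emph{negligible} if $M/J=0$, or equivalently $M^\wedge=0$. The space of maps from a negligible module to a complete one is contractible.

\subsection*{Cotangent complexes}
We write $L$ for the cotangent complex of $\E_\infty$-rings and $L^\alg$ for that of Andr\'e and Quillen. Both satisfy base change and transitivity.

\begin{enumerate}[label=(L\arabic*)]
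\item\label{L1} If a map $R\to R'$ of connective $\E_\infty$-rings has $m$-connective cofibre $K$, then the Hurewicz map $R'\otimes_RK\to L_{R'/R}$ has $2m$-connective fibre. In particular $L_{R'/R}$ is $m$-connective. A map which is an isomorphism on $\pi_0$ and has $L_{R'/R}=0$ is an equivalence. See \cite[Th.7.4.3.1 and its corollaries]{HA}.
\item\label{L2} For a map of simplicial commutative rings with $m$-connective cofibre $K$, where $m\geq1$, the Hurewicz map $R'\otimes_RK\to L^\alg_{R'/R}$ has $(m+1)$-connective fibre \cite[Pr.25.3.6.1]{SAG}.
\item\label{L3} For connective $R$, the map $\tau_{\leq i+1}R\to\tau_{\leq i}R$ is a square-zero extension by $(\pi_{i+1}R)[i+1]$ \cite[Cor.7.4.1.28]{HA}.
\end{enumerate}

\subsection*{Formal groups and $p$-divisible groups}
All formal groups are commutative of dimension one. Let $\Lambda$ be the Lazard ring, a polynomial ring over $\Z$. Put $v_0=p$, and let $v_i\in\Lambda$ be the coefficient of $t^{p^i}$ in the universal $p$-series. The elements $v_1,v_2,\ldots$ are part of a set of polynomial generators of $\Lambda_{(p)}$. The ideal $(v_0,\ldots,v_i)$ attached to a formal group law depends only on the formal group.

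\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} A formal group over a ring is \emph{Landweber exact} if its classifying map to the moduli stack of formal groups is flat. This holds for a formal group law over a $\Z_{(p)}$-algebra in which $v_0,\ldots,v_{h-1}$ is a regular sequence and $v_h$ is a unit \cite[Cor.6.20]{Goerss}.
\item\label{F2} If $\HH$ is a formal group law for which $v_0,\ldots,v_{h-1}$ are nilpotent and $v_h$ is a unit, then $\HH[p^\infty]$ is a connected $p$-divisible group of height $h$ with identity component $\HH$ \cite[Ch.II]{Messing}. Over an algebraically closed field of characteristic $p$, a $p$-divisible group of height $n$ with identity component $\HH$ splits as $\HH[p^\infty]\oplus(\Q_p/\Z_p)^{n-h}$.
\item\label{F3} A $p$-divisible group lifts along any square-zero extension of rings in which $p$ is nilpotent \cite[Th.4.4]{Illusie}.
\end{enumerate}

Over a connective $\E_\infty$-ring $R$ we use the definitions of \cite[\S\S1--2]{EC2}, which agree with the classical ones when $R$ is discrete. In particular, a $p$-divisible group $\G$ is a functor from connective $R$-algebras to connective $p$-power torsion $\Z$-modules, and $\G[p^m]=\Map_\Z(\Z/p^m,\G(-))$ is corepresented by a finite flat $R$-algebra. A formal group over a nonconnective ring is one over its connective cover.

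\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} The functor $\M_{\mathrm{BT}}$ of $p$-divisible groups on connective $\E_\infty$-rings is \emph{cohesive} (it preserves pullbacks along pairs of maps surjective on $\pi_0$), is \emph{nilcomplete} (it preserves Postnikov limits), and has a bounded below cotangent complex. For a complete adic $R$, the $p$-divisible groups over $\Spec R$ and over $\Spf R$ are the same \cite[Pr.3.2.2]{EC2}.
\item\label{P2} Over a $p$-complete base, $\G$ has an identity component $\G^\circ$, natural in $\G$ and in the base \cite[Th.2.0.8]{EC2}. If $p$ is nilpotent and $\G'$ has connected fibres, then $\Map(\G',\G)\simeq\Map(\G'^\circ,\G^\circ)$ \cite[Th.2.3.12]{EC2}.
\end{enumerate}

\subsection*{Complex periodic rings}
An $\E_\infty$-ring $R$ is \emph{complex periodic} if it is complex orientable and weakly $2$-periodic. Any $R$-algebra then has the same property. Such a ring has a Quillen formal group $\widehat\G^Q_R$, compatible with base change \cite[\S4.1]{EC2}. Its underlying classical formal group is $\Spf R^0(\mathbf{CP}^\infty)$, whose module of invariant differentials is $\pi_2R$. We call $R$ Landweber exact if this classical formal group is. Let $\MUP$ be periodic complex bordism, with its $\E_\infty$-structure as a Thom spectrum.

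\begin{enumerate}[label=(O\arabic*)]
\item\label{O1} We have $\pi_\ast\MUP=\Lambda[\beta^{\pm1}]$ with $|\beta|=2$, and the classical Quillen formal group of $\MUP$ is the universal law. For complex periodic $R$ we have $\pi_\ast(R\otimes\MUP)=\pi_\ast R\otimes_{\pi_0R}\Gamma_R$, where $\Gamma_R$ is the flat $\pi_0R$-algebra classifying coordinates on $\Spf R^0(\mathbf{CP}^\infty)$. See \cite[Part II]{Adams}.
\item\label{O2} Let $\widehat\G$ be a formal group over $B$. Send a $B$-algebra $R$ to the space of equivalences $\widehat\G^Q_R\simeq\widehat\G_R$ if $R$ is complex periodic, and to $\varnothing$ otherwise. This functor is corepresented by a $B$-algebra, the \emph{orientation classifier} of $\widehat\G$ \cite[Prs.4.3.13 and 4.3.23]{EC2}.
\end{enumerate}

\section{The statement of Lurie's theorem}\label{sec:statement}

\begin{notation}
Let $A$ be a complete local Noetherian adic $\E_\infty$-ring which is flat over $\Sph$, with perfect residue field $\kappa$ of characteristic $p$. Write $A_0=\pi_0A$ and $\m_A$ for its maximal ideal. Flatness says that $A_0$ is torsion-free and that $A\otimes D=A_0\otimes_\Z D$ is discrete for every ordinary ring $D$. The basic example is $A=\Sph_p$. Let $\M_n^\heartsuit$ be the classical moduli stack over $\Spf A_0$ of $p$-divisible groups of height $n$ and dimension one.
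\end{notation}

\begin{mydef}
A map $\x\to\M_n^\heartsuit$ is \emph{formally \'etale} if
\[\x(\widetilde R)\longrightarrow\x(R)\times_{\M_n^\heartsuit(R)}\M_n^\heartsuit(\widetilde R)\]
is an equivalence for every square-zero extension $\widetilde R\to R$ of ordinary rings. Let $\C$ be the category of locally Noetherian formal Deligne--Mumford stacks with a formally \'etale map to $\M_n^\heartsuit$, with the \'etale topology. Let $\C^\aff$ be the full subcategory of objects $\Spf B_0$, where $B_0$ is a complete Noetherian adic ring.
\end{mydef}

\begin{theorem}[Lurie's theorem]\label{main}
There is an \'etale hypersheaf of $\E_\infty$-rings $\Otop$ on $\C$ whose value $\EE$ on an affine object $\G_0\colon\Spf B_0\to\M_n^\heartsuit$ satisfies the following, naturally in that object.
\begin{enumerate}
\item $\EE$ is complex periodic and Landweber exact.
\item $\pi_0\EE\cong B_0$, and $\EE$ is complete for an ideal of definition of $B_0$. In particular it is $\m_A$-complete and $p$-complete.
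\item $\pi_{2k+1}\EE=0$ and $\pi_{2k}\EE\cong\omega_{\G_0}^{\otimes k}$ for all $k\in\Z$.
\item The formal group $\Spf\EE^0(\mathbf{CP}^\infty)$ over $B_0$ is isomorphic to $\G_0^\circ$.
\end{enumerate}
\end{theorem}

\begin{remark}
The site of \cite[\S1]{Davies} is the full subcategory of $\C$ cut out by three more conditions: the stack is quasi-compact and quasi-separated, its closed points have perfect residue fields, and its relative cotangent complex is almost perfect. The theorem stated there follows from Theorem~\ref{main} by restriction. Dimension one is implicit in that statement, where it is forced by part 4, and is explicit in \cite[Th.8.1.4]{BL}.
\end{remark}

\begin{notation}\label{affine}
Given an affine object $\G_0\colon\Spf B_0\to\M_n^\heartsuit$, let $J\subseteq B_0$ be the largest ideal of definition. It contains $\m_AB_0$, and hence $p$, and it lies in every maximal ideal. Completion and negligibility refer to $J$. By \ref{P1} we may regard $\G_0$ as a $p$-divisible group over $\Spec B_0$. We write $\omega=\omega_{\G_0}$ for the invariant differentials of $\G_0^\circ$.
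\end{notation}

\section{Formally \'etale maps in classical algebraic geometry}\label{sec:classical}

Fix an affine object as in Notation~\ref{affine}. Let $\Gamma$ be the ordinary $B_0\otimes_\Z\Lambda$-algebra classifying isomorphisms between the universal formal group law and $\G_0^\circ$. As a $B_0$-algebra it classifies coordinates on $\G_0^\circ$. Identify the functions on $\G_0^\circ$ with $\prod_{i\geq0}\omega^{\otimes i}$. A coordinate is then a series $\sum_{i\geq1}t_i$ with $t_i\in\omega^{\otimes i}$ and $t_1$ a generator. So $\Gamma$ is Zariski locally $B_0[b_1^{\pm1},b_2,b_3,\ldots]$. As a module it is a direct sum of tensor powers of $\omega$, one summand being $B_0\cdot1$.

\begin{prop}\label{classical}
\leavevmode
\begin{enumerate}
\item $B_0$ is flat over $A_0$, and $B_0/\m_AB_0$ is regular.
\item $\G_0^\circ$ is Landweber exact, so $\Gamma$ is flat over $\Lambda$. The elements $v_0,\ldots,v_n$ generate the unit ideal of $\Gamma$.
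\item For a discrete $\Gamma$-module $N$ killed by $J$, the complex $L^\alg_{\Gamma/A_0\otimes_\Z\Lambda}\otimes_\Gamma N$ has no homotopy above degree $1$.
\end{enumerate}
\end{prop}

\begin{proof}
Parts 1 and 2 may be checked on $R=(B_0)_\m$ for each maximal ideal $\m$.

Let $\widetilde C\to C$ be a square-zero extension of $A_0$-algebras, and let $R\to C$ be an $A_0$-algebra map killing a power of $\m$. The $p$-divisible group over $C$ lifts to $\widetilde C$ by \ref{F3}, so the map lifts by formal \'etaleness. Thus the local map $A_0\to R$ is formally smooth for the $\m$-adic topology. Such a map is flat with regular closed fibre \cite[Ths.28.7 and 28.9]{Matsumura}, which is part 1.

Choose a coordinate on $\G_0^\circ$ over $R$. Let $k$ be an algebraic closure of $R/\m$, and let $\HH$ be the resulting law over $k$, of height $h\leq n$. Then $v_0,\ldots,v_{h-1}$ lie in $\m$ and $v_h$ is a unit of $R$. For $1\leq j<h$, lift $\HH$ to a law $\HH_j$ over $k[\epsilon]/\epsilon^2$ with $v_j=\epsilon$ and $v_i=0$ for $i<j$. This is possible because the $v_i$ are polynomial generators. By \ref{F2}, the group $\HH_j[p^\infty]\oplus(\Q_p/\Z_p)^{n-h}$ deforms $(\G_0)_k$. Give $k[\epsilon]/\epsilon^2$ the $A_0$-algebra structure factoring through $k$. Formal \'etaleness provides a lift $\psi_j\colon R\to k[\epsilon]/\epsilon^2$ of $R\to k$ which kills $\m_A$ and carries $\G_0^\circ$ to a formal group isomorphic to $\HH_j$. The ideals $(v_0,\ldots,v_i)$ are invariants, so $\psi_j(v_i)=0$ for $i<j$ and $\psi_j(v_j)\neq0$.

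It follows that $v_1,\ldots,v_{h-1}$ are linearly independent in $\m/(\m^2+\m_AR)$. They therefore form a regular sequence in the regular local ring $R/\m_AR$. By the local criterion for flatness \cite[Cor.\ to Th.22.5]{Matsumura}, they form a regular sequence in $R$ with quotient flat over $A_0$, hence without $p$-torsion. Regular sequences in $\m$ may be permuted, so $v_0,\ldots,v_{h-1}$ is regular. Now \ref{F1} gives part 2.

For part 3, put $S=B_0/\m_AB_0$. By flatness, $L^\alg_{B_0/A_0}\otimes_{B_0}S\simeq L^\alg_{S/\kappa}$. This is a flat $S$-module in degree $0$, because $S$ is regular and $\kappa$ is perfect \cite[Suppl\'ement]{Andre}. The complex $L^\alg_{\Gamma/B_0}$ is also flat in degree $0$. Hence $L^\alg_{\Gamma/A_0}\otimes_\Gamma N$ is discrete. As $A_0\otimes_\Z\Lambda$ is a polynomial ring over $A_0$, transitivity exhibits the complex in part 3 as the cofibre of a map of discrete modules.
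\end{proof}

\section{Deformation theory on the moduli stack of $p$-divisible groups}\label{sec:deformation}

Put $Y=\M_{\mathrm{BT}}\times\Spec A$. A \emph{$Y$-algebra} is a connective $\E_\infty$-$A$-algebra $R$ with a $p$-divisible group $\G_R$. A morphism is a map of $A$-algebras $R\to R'$ with an equivalence $(\G_R)_{R'}\simeq\G_{R'}$. By \ref{P1}, pullbacks of $Y$-algebras along maps surjective on $\pi_0$ are computed on underlying rings, and so are Postnikov limits. Moreover, each $Y$-algebra has a bounded below cotangent complex $L_{R/Y}$. For connective $N$, maps $L_{R/Y}\to N$ are the same as $Y$-algebra sections of $R\oplus N\to R$.

So a map $\delta\colon L_{R/Y}\to N[1]$ defines a $Y$-algebra
\[R^\delta=R\times_{R\oplus N[1]}R,\]
a square-zero extension of $R$ by $N$. Every map of $Y$-algebras which is a square-zero extension by $N$ on underlying rings has this form. Lifts of a map $R'\to R$ to $R^\delta$ are nullhomotopies of the induced map $L_{R'/Y}\to N[1]$.

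\begin{mydef}
Let $\D$ be the $\infty$-category of $Y$-algebras $B$, equipped with an adic topology on $\pi_0B$, such that $\Spf\pi_0B$ is an object of $\C^\aff$, the ring $B$ is complete, and $L_{B/Y}$ is negligible. Morphisms are required to be continuous on $\pi_0$.
\end{mydef}

\begin{theorem}\label{deform}
The functor $\pi_0\colon\D\to(\C^\aff)^\op$ is an equivalence.
\end{theorem}

We fix an affine object and prove two lemmas. The first starts an iteration and the second continues it.

\begin{lemma}\label{start}
The module $L_{B_0/Y}/J$ is $2$-connective.
\end{lemma}

\begin{proof}
Since it is bounded below, it suffices to show that $\Map(L_{B_0/Y},N[1])$ is contractible for every discrete $B_0/J$-module $N$. Equivalently, for each $\delta$ in this space, the extension $B'=B_0^\delta\to B_0$ should have a contractible space of $Y$-algebra sections.

The ring $B'$ is discrete. Lift generators $x_1,\ldots,x_r$ of $J$ to elements $x_1',\ldots,x_r'$ of $B'$, generating an ideal $J'$ with $J'N=0$. We claim that $J'^i\cap N=0$ for large $i$. As $B_0$ is Noetherian, the homogeneous polynomials over $B_0$ vanishing at $x$ are generated by finitely many forms $f_j$. Let $i\geq1$ exceed their degrees, and let $f'$ be a form of degree $i$ over $B'$ with $f'(x')\in N$. Its reduction vanishes at $x$, so
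\[f'=\sum_jg'_jf'_j+e,\]
where the form $f'_j$ lifts $f_j$, the forms $g'_j$ have positive degree, and $e$ is a form of degree $i$ with coefficients in $N$. Since $f_j'(x')\in N$, each term evaluates at $x'$ into $J'N=0$. This proves the claim.

For such $i$ we have $B'=B_0\times_{B_0/J^i}B'/J'^i$, also as $Y$-algebras. Sections of $B'\to B_0$ are therefore lifts of $B_0\to B_0/J^i$ along the square-zero extension $B'/J'^i\to B_0/J^i$. The space of these is contractible by formal \'etaleness.
\end{proof}

\begin{lemma}\label{step}
Let $R$ be a complete $Y$-algebra with $\pi_0R=B_0$ such that $L_{R/Y}/J$ is $m$-connective, where $m\geq2$. There is a map $R'\to R$ of complete $Y$-algebras, with $m$-connective cofibre, such that $L_{R'/Y}/J$ is $(m+1)$-connective.
\end{lemma}

\begin{proof}
Let $\delta\colon L_{R/Y}\to K$ be the completion map. By \ref{C2}, $K$ is $m$-connective. Put $R'=R^\delta$. The cofibre of $R'\to R$ is $K$, so $\pi_0R'=B_0$ and $R'$ is complete.

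The derivation $\delta$ is $R'$-linear, so it factors through a map $\delta'\colon L_{R/R'}\to K$. By its construction, the Hurewicz map $R\otimes_{R'}K\to L_{R/R'}$ followed by $\delta'$ is the action map $R\otimes_{R'}K\to K$. The action map has an $R'$-linear section with cofibre $K\otimes_{R'}K$, so its fibre is $2m$-connective. The same holds for the Hurewicz map by \ref{L1}, and hence for $\delta'$. Transitivity gives a fibre sequence
\[R\otimes_{R'}L_{R'/Y}\longrightarrow\fib(\delta)\longrightarrow\fib(\delta'),\]
whose middle term is negligible. So $L_{R'/Y}/J$ is $(2m-1)$-connective, and $2m-1\geq m+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{deform}]
The two lemmas give a tower of complete $Y$-algebras $\cdots\to R_1\to R_0=B_0$ in which both $L_{R_j/Y}/J$ and the cofibre of $R_{j+1}\to R_j$ are $(j+2)$-connective. Each truncation of this tower is eventually constant. So its limit $B$ is connective and complete with $\pi_0B=B_0$, and $B$ is a $Y$-algebra by nilcompleteness. By \ref{L1}, $L_{R_j/B}$ is $(j+2)$-connective. Transitivity shows that $L_{B/Y}/J$ is $(j+1)$-connective for every $j$, hence zero. This proves essential surjectivity.

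Now let $B$ and $B'$ lie in $\D$, and let $B\to\tau_{\leq i}B'$ be a continuous map of $Y$-algebras. By \ref{L3}, its lifts to $\tau_{\leq i+1}B'$ are nullhomotopies of a map $L_{B/Y}\to(\pi_{i+1}B')[i+2]$. The source is negligible, and the target is a complete $B$-module by continuity. So the space of lifts is contractible. Passing to the limit gives
\[\Map_\D(B,B')\simeq\Map^{\mathrm{cont}}_Y(B,\pi_0B')\simeq\Map^{\mathrm{cont}}_Y(\pi_0B,\pi_0B').\]
By the last assertion of \ref{P1}, this is the mapping space in $(\C^\aff)^\op$.
\end{proof}

\section{Isomorphisms of formal groups}\label{sec:isom}

\subsection{The ring of isomorphisms}

\begin{lemma}\label{isom}
Let $\HH_1$ and $\HH_2$ be formal groups over a connective $\E_\infty$-ring $T$. The functor sending a connective $T$-algebra $T'$ to the space of equivalences $(\HH_1)_{T'}\simeq(\HH_2)_{T'}$ is corepresentable.
\end{lemma}

\begin{proof}
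By the adjoint functor theorem \cite[Pr.5.5.2.7]{HTT}, it suffices to show that the functor is accessible and preserves limits. These properties pass to small limits of functors. A space of equivalences is a finite limit of spaces of homomorphisms. A formal group is a product-preserving diagram of pointed formal hyperplanes indexed by lattices, so a space of homomorphisms is a small limit of spaces of pointed maps between formal hyperplanes $X_{T'}\to X'_{T'}$.

Recall from \cite[\S\S1.3--1.5]{EC2} that $X=\Spf\mathscr O_X$, where $\mathscr O_X$ is dual to a coalgebra $C_X$ which is a countably generated projective $T$-module. The functions on $X_{T'}$ are $\Hom_T(C_X,T')$. A pointed map $X_{T'}\to X'_{T'}$ is thus a map of $T$-algebras
\[\mathscr O_{X'}\longrightarrow\Hom_T(C_X,T')\]
compatible with the augmentations to $T'$. Continuity is automatic, since the augmentation ideals are ideals of definition. As a module, $\Hom_T(C_X,T')$ is naturally a retract of a countable product of copies of $T'$. It is therefore an accessible and limit-preserving functor of the connective algebra $T'$.
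\end{proof}

\begin{notation}
Fix $B$ in $\D$, with $p$-divisible group $\G$ and $\pi_0B=B_0$. As $B$ is $p$-complete, $\G^\circ$ is defined. For a connective $\E_\infty$-ring $T$ with a formal group $\HH$, let $I(T)$ be the connective $B\otimes T$-algebra classifying equivalences $\HH\simeq\G^\circ$. A $T$-algebra $T'$ always carries the pulled back formal group, so that
\[I(T')\simeq I(T)\otimes_TT'.\]
We equip $\Lambda$ with the universal law. Testing on discrete rings shows that $\pi_0I(\Lambda)=\Gamma$.
\end{notation}

\begin{theorem}\label{discrete}
The $B$-module $\tau_{\geq1}I(\Lambda)$ is negligible. Hence $I(\Lambda)^\wedge$ is the discrete ring $\Gamma^\wedge$.
\end{theorem}

The proof is given after Proposition~\ref{stratum}, which treats one height at a time. It needs to pass between the two kinds of cotangent complex, and the following standard comparison is enough.

\begin{lemma}\label{compare}
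Let $P\to Q\to K$ be maps of ordinary rings, the second one surjective. For each $m$, the module $L_{Q/P}\otimes_QK$ is $m$-connective if and only if $L^\alg_{Q/P}\otimes_QK$ is.
\end{lemma}

\begin{proof}
Consider the simplicial commutative $K$-algebra $W=K\otimes_{K\otimes_PQ}K$, which has $\pi_0W=K$. Base change and transitivity give $L_{W/K}\otimes_WK\simeq(L_{Q/P}\otimes_QK)[1]$, and likewise for $L^\alg$. If $K\to W$ is an equivalence, all these complexes vanish. Otherwise, let $d\geq1$ be the lowest degree in which its cofibre has nonzero homotopy. By \ref{L1} and \ref{L2}, both $L_{W/K}$ and $L^\alg_{W/K}$ have their lowest nonzero homotopy group in degree $d$. Tensoring with $K=\pi_0W$ does not change this group.
\end{proof}

\subsection{The Igusa cover}

Fix $1\leq h\leq n$ and put $D=v_h^{-1}\Lambda/(v_0,\ldots,v_{h-1})$, with its formal group $\HH$. By \ref{F2},
\[\XX=\HH[p^\infty]\oplus(\Q_p/\Z_p)^{n-h}\]
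is a $p$-divisible group of height $n$ over $D$ with $\XX^\circ=\HH$. Write $F=I(D)$ and $F_0=\pi_0F$. By Proposition~\ref{classical}(2), $F_0=\Gamma\otimes_\Lambda D$.

\begin{lemma}\label{igusa}
There is a connective $B\otimes D$-algebra $F'$ classifying equivalences of $p$-divisible groups $\XX\simeq\G$. The map $F\to F'$ given by passing to identity components is faithfully flat, and $L^\alg_{\pi_0F'/F_0}$ has Tor-amplitude in homological degrees $[0,1]$.
\end{lemma}

\begin{proof}
By \ref{P2}, the universal equivalence $\HH\simeq\G^\circ$ over $F$ corresponds to a map $\iota\colon\HH[p^\infty]\to\G$. Over a connective $F$-algebra $T$, an equivalence $\XX\simeq\G$ inducing the given one on identity components is then a map $\sigma\colon(\Q_p/\Z_p)^{n-h}\to\G$ for which $(\iota,\sigma)$ is an equivalence.

The group $\G$ is a Zariski sheaf, being the filtered colimit of its representable torsion subgroups. The constant $p$-divisible group is the sheafification of the constant functor. So the space of all maps $\sigma$ is
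\[\Map_\Z\big((\Q_p/\Z_p)^{n-h},\G(T)\big)\simeq\lim_m\,\G[p^m](T)^{n-h}.\]
This is corepresented by $V=\operatorname{colim}_mV_m$, where $V_m$ is the finite flat $F$-algebra of functions on $\G[p^m]^{n-h}$. In particular $V$ is flat over $F$. Finite flat group schemes are local complete intersections over their base. Hence $L^\alg_{\pi_0V_m/F_0}$ has Tor-amplitude in $[0,1]$, and the same is true of $L^\alg_{\pi_0V/F_0}$.

By flatness of the torsion subgroups, $(\iota,\sigma)$ is an equivalence over $T$ if and only if it is an isomorphism over $\pi_0T$. By the exact sequences relating the $p^m$-torsion subgroups, this holds if and only if $\XX[p]\to\G[p]$ is an isomorphism over $\pi_0T$. Both of these group schemes have rank $p^n$, so the condition is the invertibility of a determinant. It defines an affine open subscheme of $\Spec\pi_0V$, and $F'$ is the corresponding \'etale $V$-algebra. It remains to see that $\Spec\pi_0F'\to\Spec F_0$ is surjective. Over an algebraically closed field, a suitable $\sigma$ exists by the splitting in \ref{F2}.
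\end{proof}

\begin{prop}\label{stratum}
The $B$-module $\tau_{\geq1}I(D)$ is negligible.
\end{prop}

\begin{proof}
By faithful flatness, it suffices to show that $\tau_{\geq1}F'=(\tau_{\geq1}F)\otimes_FF'$ is negligible. Put
\[P=A\otimes D=A_0\otimes_\Z D,\qquad Q=\pi_0F',\qquad K=Q/JQ.\]
These are all ordinary rings. We bound the cotangent complex of $P\to Q$ from both sides.

The group $\XX$ makes $P$ a $Y$-algebra, and the universal property of $F'$ says that
\[\Spec F'=\Spec B\times_Y\Spec P.\]
So $L_{F'/P}\simeq F'\otimes_BL_{B/Y}$ is negligible, and transitivity gives
\begin{equation}\label{key}
L_{Q/P}\otimes_QK\simeq L_{Q/F'}\otimes_QK.
\end{equation}
The cofibre of $F'\to Q$ is $2$-connective, so the right side is $2$-connective by \ref{L1}. By Lemma~\ref{compare}, $L^\alg_{Q/P}\otimes_QK$ is $2$-connective.

On the other hand, there is a fibre sequence
\[L^\alg_{F_0/P}\otimes_{F_0}K\longrightarrow L^\alg_{Q/P}\otimes_QK\longrightarrow L^\alg_{Q/F_0}\otimes_QK.\]
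The map $P\to F_0$ is the derived base change of $A_0\otimes_\Z\Lambda\to\Gamma$ along $\Lambda\to D$. So the first term has no homotopy above degree $1$, by Proposition~\ref{classical}(3). Neither does the last term, by Lemma~\ref{igusa}, and hence neither does the middle one.

Therefore $L^\alg_{Q/P}\otimes_QK=0$. By Lemma~\ref{compare} and \eqref{key}, also $L_{Q/F'}\otimes_QK=0$. Now consider the map of connective $\E_\infty$-rings
\[F'\otimes_B(B_0/J)\longrightarrow Q\otimes_B(B_0/J).\]
On $\pi_0$ it is the identity of $K$. Its cotangent complex is connective and vanishes after tensoring with $K$, so is zero. By \ref{L1} the map is an equivalence, which says that $(\tau_{\geq1}F')/J=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{discrete}]
Put $N=(\tau_{\geq1}I(\Lambda))/J$, a $\Lambda$-module. Since $\Gamma$ is flat over $\Lambda$, for every ordinary $\Lambda$-algebra $D'$ we have $(\tau_{\geq1}I(\Lambda))\otimes_\Lambda D'\simeq\tau_{\geq1}I(D')$. Write
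\[N_h=N\otimes_\Lambda\Lambda/(v_0,\ldots,v_{h-1}).\]
The $v_i$ form a regular sequence in $\Lambda$, so $N_{h+1}$ is the cofibre of $v_h$ on $N_h$.

We have $N_{n+1}=0$, because $\pi_0I(\Lambda/(v_0,\ldots,v_n))=0$ by Proposition~\ref{classical}(2). Suppose that $N_{h+1}=0$ for some $0\leq h\leq n$. Then $N_h\simeq N_h[v_h^{-1}]$. This vanishes by Proposition~\ref{stratum} if $h\geq1$, and because $p\in J$ if $h=0$. By downward induction $N=N_0=0$.

Hence $I(\Lambda)^\wedge\simeq\Gamma^\wedge$, which is discrete by \ref{C1} since $\Gamma$ is flat over $B_0$.
\end{proof}

\section{The sheaf $\Otop$ and a proof of Theorem~\ref{main}}\label{sec:proof}

For $B$ in $\D$, let $\OO$ be the orientation classifier of $\G^\circ$, and put $\EE=\OO^\wedge$. Both are complex periodic. The universal orientation identifies their classical Quillen formal groups with the base changes of $\G_0^\circ$ along the unit maps from $B_0$.

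\begin{prop}\label{even}
The odd homotopy groups of $\EE$ vanish, and the unit $u\colon B_0\to\pi_0\EE$ is an isomorphism.
\end{prop}

\begin{proof}
Let $T=\tau_{\geq0}\MUP$, equipped with the Quillen formal group of $\MUP$. Any $B\otimes\MUP$-algebra $R$ is complex periodic, with Quillen formal group pulled back from $T$. By \ref{O2}, the $B$-algebra maps $\OO\to R$ are therefore the $B\otimes T$-algebra maps $I(T)\to\tau_{\geq0}R$, or equivalently $I(T)\to R$. So
\[\OO\otimes\MUP\simeq I(T)\otimes_T\MUP\simeq I(T)[\beta^{-1}].\]

The cofibre of $\beta$ on $T$ is $\Lambda$. Hence the cofibre of $\beta$ on the connective module $I(T)^\wedge$ is $I(\Lambda)^\wedge$, which is $\Gamma^\wedge$ by Theorem~\ref{discrete}. The long exact sequence gives $\pi_\ast I(T)^\wedge=\Gamma^\wedge[\beta]$. The module $I(T)^\wedge[\beta^{-1}]$ has complete homotopy groups, so it is the completion of $I(T)[\beta^{-1}]$. We conclude that
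\begin{equation}\label{mup}
\pi_\ast(\OO\otimes\MUP)^\wedge=\Gamma^\wedge[\beta^{\pm1}],
\end{equation}
where the map from $\Gamma=\pi_0I(T)$ is the completion map.

It remains to remove $\MUP$. By \ref{O1}, the same map from $\Gamma$ induces an isomorphism
\[\pi_\ast\OO\otimes_{B_0}\Gamma\cong\pi_\ast(\OO\otimes\MUP).\]
Recall from \S\ref{sec:classical} that $\Gamma$ is a projective $B_0$-module with a linear retraction $r\colon\Gamma\to B_0$. By projectivity, $\mathrm{id}\otimes r$ is realised by an $\OO$-linear retraction $\rho\colon\OO\otimes\MUP\to\OO$. So $\EE$ is a retract of $(\OO\otimes\MUP)^\wedge$, and has no odd homotopy by \eqref{mup}.

The surjection $\pi_0\rho^\wedge\colon\Gamma^\wedge\to\pi_0\EE$ restricts to $u\circ r$ on $\Gamma$. Its target is complete, so it equals $u\circ r^\wedge$, where $r^\wedge\colon\Gamma^\wedge\to B_0$ is the completion of $r$. Thus $u$ is surjective. It is injective because the composite $B_0\to\pi_0\EE\to\Gamma^\wedge$ has the retraction $r^\wedge$.
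\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
\emph{Affine objects.} The ring $\OO$ corepresents the functor sending $R$ to the space of maps $B\to R$ together with an orientation of $\G^\circ_R$. By the Yoneda lemma it is functorial in $B\in\D$. Completion is a left adjoint on the $\infty$-category of pairs consisting of an object of $\D$ and an algebra over it, since morphisms in $\D$ are continuous. So $\EE$ is functorial too, and Theorem~\ref{deform} makes it a presheaf of $\E_\infty$-rings on $\C^\aff$.

Part 2 holds by construction and Proposition~\ref{even}. The universal orientation then gives part 4, and part 1 follows with Proposition~\ref{classical}(2). Taking invariant differentials in part 4 gives $\pi_2\EE\cong\omega$. Weak periodicity and Proposition~\ref{even} now give part 3. All these isomorphisms come from the unit and the universal orientation, so they are natural.

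\emph{Descent on affine objects.} Let $\Spf B_0'\to\Spf B_0$ be an \'etale cover. The augmented \v Cech complex of $\omega^{\otimes k}$ is the inverse limit over $i$ of the descent complexes of $\omega^{\otimes k}/J^i\omega^{\otimes k}$ along the faithfully flat maps $B_0/J^i\to B_0'/J^iB_0'$. These are exact and the transition maps are surjective, so the limit is exact. Also, $\omega^{\otimes k}$ takes finite disjoint unions to products. Thus each homotopy presheaf of $\EE$, viewed as a presheaf of Eilenberg--Mac Lane spectra, is a sheaf.

By induction, each objectwise truncation $\tau_{\geq j}\tau_{\leq m}\EE$ is a sheaf. So is $\tau_{\leq m}\EE$, because $\pi_i$ of a totalisation is unaffected by homotopy groups in degrees below $i$. A sheaf of spectra which is bounded above is hypercomplete, and hypercomplete sheaves are closed under limits. Hence $\EE=\lim_m\tau_{\leq m}\EE$ is a hypercomplete sheaf on $\C^\aff$.

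\emph{General objects.} Define $\Otop$ by right Kan extension,
\[\Otop(\x)=\lim_{U\to\x,\ U\in\C^\aff}\EE(U).\]
This agrees with $\EE$ on $\C^\aff$. It is the value, on the presheaf $h_\x=\Map_\C(-,\x)|_{\C^\aff}$, of the limit-preserving extension of $\EE$ to presheaves on $\C^\aff$. As $\EE$ is hypercomplete, this extension inverts every map that becomes $\infty$-connective after sheafification.

Anything \'etale over an object of $\C$ is again in $\C$. So every \'etale cover of an affine object has a refinement in $\C^\aff$, and $\x\mapsto h_\x$ takes \'etale covers to local epimorphisms. It also preserves matching objects, and preserves disjoint unions up to sheafification. For an \'etale hypercover $\x_\bullet\to\x$, the map $\operatorname{colim}h_{\x_\bullet}\to h_\x$ therefore becomes $\infty$-connective after sheafification \cite[\S A.5]{SAG}. Hence $\Otop(\x)\simeq\lim\Otop(\x_\bullet)$, and $\Otop$ is a hypersheaf. The limit defining $\Otop(\x)$ is a priori formed in a larger universe. A hypercover by disjoint unions of affines shows that it is small.
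\end{proof}

\begin{remark}[Comparison and applications]
On an affine object of its site, the sheaf of \cite{Davies} is the $p$-completed orientation classifier of a deformation which lies in $\D$, and it is shown there to be $J$-complete. By Theorem~\ref{deform} it agrees with ours on such objects. The applications in \cite[\S6]{Davies} include Lubin--Tate theories with their Morava stabiliser actions, $p$-complete topological modular forms, topological automorphic forms, and stable Adams operations. In particular, the $\E_\infty$-structure on Lubin--Tate theory is a consequence of the argument above rather than an input to it.
\end{remark}

\begin{remark}[The role of completion]
We have computed only the $J$-completion of $\OO$, which is all that Theorem~\ref{main} requires. For spectral deformation rings, \cite[Th.6.4.6]{EC2} also computes $\OO$ before completion, and Lurie uses this to construct $\mathrm{TMF}$ integrally. We do not reprove that statement.
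\end{remark}

\end{document}
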